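\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}
\hypersetup{urlcolor=blue, citecolor=red}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Haus}{\mathcal{H}}

\title{\sc A short proof of the sharp Bernstein-type theorem for entire minimal graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Farina's theorem: \emph{an entire solution of the
minimal surface equation in $\R^N$, $N\ge 8$, is affine as soon as $N-7$ of
its partial derivatives admit a one-sided bound.} The bounds are carried
through the usual dimension reduction, down to a cone with smooth link. There
it suffices to know that superharmonic functions on a closed manifold are
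locally constant. The splitting theorem for singular cones, on which the
earlier proofs depend, is not used.
\end{abstract}

\section{Introduction and main results}

This note concerns smooth solutions of the minimal surface equation
\begin{equation}\label{mse}
\operatorname{div}\left(\frac{\nabla u}{\sqrt{1+|\nabla u|^2}}\right)=0
\qquad\text{in }\R^N .
\end{equation}
For $N\le 7$ all of them are affine, by the work of Bernstein \cite{Ber},
De Giorgi \cite{DG}, Almgren \cite{Alm} and Simons \cite{Sim}. For $N\ge8$
Bombieri, De Giorgi and Giusti \cite{BDG} found counterexamples. Rigidity is
restored in every dimension by a bound on the gradient (Moser \cite{Mos}), by
bounds on $N-1$ partial derivatives (Bombieri and Giusti \cite{BG}), or by
one-sided bounds on $N-1$ partial derivatives (Farina \cite{F15}). The optimal
number of derivatives was determined in \cite{F}, and our purpose is to give a
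simpler proof of that result.

\begin{theorem}[Farina]\label{main}
Let $u$ solve \eqref{mse}, with $N\ge8$. Suppose that there are $N-7$ indices
$j$ for each of which $\partial u/\partial x_j$ is either bounded from above or
bounded from below. Then $u$ is affine.
\end{theorem}

As observed in \cite{F}, the number $N-7$ cannot be lowered: one may add $N-8$
dummy variables to a non-affine solution in $\R^8$.

The original proof uses generalized solutions with infinite values, the
gradient estimate of \cite{BDM}, Moser's theorem, a strong maximum principle
for singular minimal cones, and the following splitting lemma of Gonzalez,
Massari and Miranda \cite{GMM}: a minimal cone $C$ with $C+a\subset C$ is a
half-space or a cylinder in the direction $a$ (see also Schn\"urer \cite{Sch}).
The simplest earlier proof known to us is the one indicated by Cozzi, Farina
and Lombardini \cite{CFL}, who apply this lemma directly to a blow-down of the
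subgraph and then invoke Simons' theorem. The difficulty then lies in the
lemma, which deals with cones having arbitrary singular sets. Its proof in
\cite{CFL}, written for nonlocal minimal cones, combines a weak Harnack
inequality on the singular boundary, whose classical counterpart is in
\cite{BG}, with the regularity of Lipschitz minimal boundaries.

We avoid the lemma by \emph{counting} the directions of monotonicity, without
proving that the cone splits along them. Call a measurable set $E\subset\R^n$
\emph{monotone along} $a\in\R^n$ if $\partial_a\one_E\ge0$ in the sense of
distributions, and put
\[
m(E)=\dim\operatorname{span}\{a\in\R^n:\ E\text{ is monotone along }a\}.
\]
Theorem \ref{main} will follow at once from this estimate.

\begin{theorem}\label{count}
Every singular minimal cone $C\subset\R^n$ satisfies $m(C)\le n-8$.
\end{theorem}

The statement is also a consequence of \cite{GMM} or \cite{Sch} together with
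Simons' theorem; what we offer is the proof. It is the induction by which one
always passes from Simons' theorem for cones with smooth link to general cones,
so the earlier proofs already rely on it. We observe that each step of that
induction lowers $m$ by at most one, and that $m=0$ when it stops. The second
point is Proposition \ref{link}, a few lines of calculus on a smooth closed
manifold, and it replaces all the additional tools listed above. In exchange,
we do not recover the description of the blow-downs in \cite[Theorem 1.2]{F}.

The ingredients are classical. Blow-downs are due to Fleming \cite{Fle} and
dimension reduction, in the form used here, to Federer \cite{Fed}. The argument
of Proposition \ref{link} is that of the hemisphere theorem of De Giorgi and
Simons \cite{DG,Sim}, and its last step is a special case of Frankel's theorem
\cite{Fra}. The Jacobi field $a\cdot\nu$ also appears in \cite{CFL}. Bernstein
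theorems under other restrictions on the Gauss map were obtained by Solomon
\cite{Sol} and Ding \cite{Ding}; the latter likewise carries the restriction
through a dimension reduction.

\section{Proofs}

A \emph{minimal set} is a set $E\subset\R^n$ of locally finite perimeter that
minimizes perimeter under compactly supported perturbations. We modify it on a
null set so that $\partial E=\operatorname{spt}D\one_E$. A point of
$\partial E$ is \emph{regular} if $E$ is a smooth domain near it, and
\emph{singular} otherwise. Near a regular point $\partial E$ has zero mean
curvature and, with $\nu$ the inner unit normal,
\begin{equation}\label{GG}
\partial_a\one_E=(a\cdot\nu)\,\Haus^{n-1}|_{\partial E}.
\end{equation}
Cones have their vertex at the origin. A minimal cone is \emph{singular} if the
origin is a singular point, that is, if it is not $\emptyset$, $\R^n$ or a
half-space.

We quote three textbook facts, none of which involves monotone directions.
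Convergence of sets is understood in $L^1_{\rm loc}$.

\begin{itemize}
\item[(A)] \emph{Blow-down} (\cite{Fle}; \cite[Chapter 17]{G}). If $u$ is a
non-affine solution of \eqref{mse} with $u(0)=0$ and $U=\{x_{N+1}<u(x)\}$, then
$U/r_j$ converges to a singular minimal cone in $\R^{N+1}$ for some
$r_j\to\infty$.

\item[(B)] \emph{Dimension reduction} (\cite{Fed}; \cite[Theorem 28.11]{Mag}).
If a minimal cone $C\subset\R^n$ has a singular point $p\ne0$, then $(C-p)/r_j$
converges for some $r_j\to0$ to a set which, in suitable orthonormal
coordinates, is $C'\times\R$ with $C'\subset\R^{n-1}$ a singular minimal cone.

\item[(C)] \emph{Simons' theorem} (\cite{Sim}; \cite[Theorem 28.10]{Mag}). If a
minimal cone in $\R^n$ has the origin as its one and only singular point, then
$n\ge8$.
\end{itemize}

We recall why the cone in (A) is singular. By the monotonicity formula, the
ratio of $\Haus^N(\partial U\cap B_r)$ to the area of a flat disc of radius $r$
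is nondecreasing in $r$. It tends to $1$ as $r\to0$, and to the corresponding
ratio of the cone as $r\to\infty$. So the cone has nonempty boundary. If it
were a half-space, the ratio would be constant, and $\partial U$ would be a
smooth cone, hence a hyperplane.

The inequality $\partial_a\one_E\ge0$ is preserved by translations, positive
dilations and $L^1_{\rm loc}$ limits. Therefore
\begin{equation}\label{limit}
(E-p)/r_j\to F,\quad r_j>0\qquad\Longrightarrow\qquad m(E)\le m(F).
\end{equation}

\begin{proof}[Proof of Theorem \ref{count}]
We use induction on $n$. There are no singular cones in $\R$, so let $n\ge2$.

If the origin is the only singular point of $C$, then $n\ge8$ by (C), and
$m(C)=0$ by Proposition \ref{link} below. Hence $m(C)\le n-8$.

Otherwise, let $C'\times\R$ be given by (B). Its characteristic function does
not depend on the last variable. Thus, if $C'\times\R$ is monotone along
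$(a',a_n)$, then $C'$ is monotone along $a'$. The projection
$(a',a_n)\mapsto a'$ lowers the dimension of a subspace by at most one, so
\eqref{limit} and the induction hypothesis give
\[
m(C)\le m(C'\times\R)\le m(C')+1\le (n-1)-8+1=n-8. \qedhere
\]
\end{proof}

We turn to minimal graphs.

\begin{proof}[Proof of Theorem \ref{main}]
Subtract $u(0)$ and relabel the variables, so that $u(0)=0$ and
\[
\sigma_j\,\frac{\partial u}{\partial x_j}\ge-K\quad\text{in }\R^N,
\qquad j=1,\dots,N-7,
\]
for a constant $K$ and signs $\sigma_j\in\{-1,1\}$. The inner normal of the
subgraph $U$ is a positive multiple of $(\nabla u,-1)$. By \eqref{GG}, $U$ is
monotone along the $N-6$ linearly independent vectors
\[
-e_{N+1},\qquad \sigma_je_j-Ke_{N+1}\quad(j=1,\dots,N-7).
\]
If $u$ were not affine, (A) would provide a singular minimal cone
$C\subset\R^{N+1}$, and \eqref{limit} and Theorem \ref{count} would give
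\[
N-6\le m(U)\le m(C)\le (N+1)-8=N-7,
\]
which is absurd.
\end{proof}

It remains to treat cones with an isolated singularity.

\begin{proposition}\label{link}
Let $C\subset\R^n$, $n\ge3$, be a minimal cone whose one and only singular
point is the origin. Then $m(C)=0$.
\end{proposition}

\begin{proof}
The hypersurface $M=\partial C\setminus\{0\}$ is smooth and has zero mean
curvature. Its position vector and its inner normal therefore satisfy the
standard identities $\Delta_Mx=0$ and $\Delta_M\nu=-|\nabla\nu|^2\nu$. The link
$\Sigma=M\cap\Sph^{n-1}$ is a smooth compact embedded manifold of dimension
$n-2$ without boundary, and
$\Delta_M=\partial_r^2+(n-2)r^{-1}\partial_r+r^{-2}\Delta_\Sigma$. Since $x$
and $\nu$ are homogeneous of degrees $1$ and $0$, we obtain
\begin{equation}\label{lap}
\Delta_\Sigma x=-(n-2)\,x,\qquad \Delta_\Sigma\nu=-|\nabla\nu|^2\,\nu
\qquad\text{on }\Sigma .
\end{equation}

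Suppose that $C$ is monotone along some $a\ne0$. The origin carries no
perimeter, so \eqref{GG} holds in all of $\R^n$, and $f=a\cdot\nu\ge0$. If $f$
vanished identically, then $\partial_a\one_C=0$, so $C$ would be invariant
under translation by $a$, and $a$ would be a second singular point. Hence
$f\not\equiv0$ on some connected component $\Sigma_0$ of $\Sigma$.

By \eqref{lap}, $\Delta_\Sigma f=-|\nabla\nu|^2f\le0$. As $\Sigma_0$ is a
closed manifold, $f$ is a positive constant on it, and the same equation shows
that $\nu$ equals a constant vector $e$ there. On a cone $x\cdot\nu=0$, so
$\Sigma_0$ lies in the equator $\Sph^{n-1}\cap e^\perp$. It is open and closed
in this connected $(n-2)$-dimensional sphere, and so coincides with it.

By the first identity in \eqref{lap}, the function $x\cdot e$ has mean value
zero on every component of $\Sigma$. Every component therefore meets the
equator $\Sigma_0$, which means that $\Sigma=\Sigma_0$. Thus
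$\partial C=e^\perp$ and $C$ is a half-space, although the origin is singular.
This contradiction shows that $m(C)=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Alm} F.~J. Almgren, Jr., \emph{Some interior regularity theorems for
minimal surfaces and an extension of Bernstein's theorem}, Ann. of Math. (2)
\textbf{84} (1966), 277--292.

\bibitem{Ber} S. Bernstein, \emph{Sur un th\'eor\`eme de g\'eom\'etrie et son
application aux \'equations aux d\'eriv\'ees partielles du type elliptique},
Comm. Soc. Math. Kharkov \textbf{15} (1915--1917), 38--45.

\bibitem{BDG} E. Bombieri, E. De Giorgi, E. Giusti, \emph{Minimal cones and the
Bernstein problem}, Invent. Math. \textbf{7} (1969), 243--268.

\bibitem{BDM} E. Bombieri, E. De Giorgi, M. Miranda, \emph{Una maggiorazione a
priori relativa alle ipersuperfici minimali non parametriche}, Arch. Rational
Mech. Anal. \textbf{32} (1969), 255--267.

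\bibitem{BG} E. Bombieri, E. Giusti, \emph{Harnack's inequality for elliptic
differential equations on minimal surfaces}, Invent. Math. \textbf{15} (1972),
24--46.

\bibitem{CFL} M. Cozzi, A. Farina, L. Lombardini, \emph{Bernstein--Moser-type
results for nonlocal minimal graphs}, Comm. Anal. Geom. \textbf{29} (2021);
arXiv:1807.05774.

\bibitem{DG} E. De Giorgi, \emph{Una estensione del teorema di Bernstein}, Ann.
Scuola Norm. Sup. Pisa (3) \textbf{19} (1965), 79--85.

\bibitem{Ding} Q. Ding, \emph{A Bernstein type theorem for minimal
hypersurfaces via Gauss maps}, J. Funct. Anal. \textbf{278} (2020);
arXiv:1803.07132.

\bibitem{F15} A. Farina, \emph{A Bernstein-type result for the minimal surface
equation}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{14} (2015),
1231--1237.

\bibitem{F} A. Farina, \emph{A sharp Bernstein-type theorem for entire minimal
graphs}, Calc. Var. Partial Differential Equations \textbf{57} (2018);
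arXiv:1707.04113.

\bibitem{Fed} H. Federer, \emph{The singular sets of area minimizing
rectifiable currents with codimension one and of area minimizing flat chains
modulo two with arbitrary codimension}, Bull. Amer. Math. Soc. \textbf{76}
(1970), 767--771.

\bibitem{Fle} W.~H. Fleming, \emph{On the oriented Plateau problem}, Rend.
Circ. Mat. Palermo (2) \textbf{11} (1962), 69--90.

\bibitem{Fra} T. Frankel, \emph{On the fundamental group of a compact minimal
submanifold}, Ann. of Math. (2) \textbf{83} (1966), 68--73.

\bibitem{G} E. Giusti, \emph{Minimal Surfaces and Functions of Bounded
Variation}, Birkh\"auser, 1984.

\bibitem{GMM} E. Gonzalez, U. Massari, M. Miranda, \emph{On minimal cones},
Appl. Anal. \textbf{65} (1997), 135--143.

\bibitem{Mag} F. Maggi, \emph{Sets of Finite Perimeter and Geometric
Variational Problems}, Cambridge University Press, 2012.

\bibitem{Mos} J. Moser, \emph{On Harnack's theorem for elliptic differential
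equations}, Comm. Pure Appl. Math. \textbf{14} (1961), 577--591.

\bibitem{Sch} O.~C. Schn\"urer, \emph{Regularity and splitting of directed
minimal cones}, arXiv:math/0308204.

\bibitem{Sim} J. Simons, \emph{Minimal varieties in Riemannian manifolds}, Ann.
of Math. (2) \textbf{88} (1968), 62--105.

\bibitem{Sol} B. Solomon, \emph{On the Gauss map of an area-minimizing
hypersurface}, J. Differential Geom. \textbf{19} (1984), 221--232.

\end{thebibliography}

\end{document}
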